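# Observations on Coordination: When Do Bounded Records Sustain Cooperation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents from two large populations are randomly matched to play a finite game, and each observes only the partner's last $k$ actions. We ask which outcomes can be sustained in a way that survives small private payoff shocks and a few agents committed to arbitrary strategies. In generic social dilemmas the answer is all or nothing, and it is decided by the signs of finitely many determinants. If some square subgame has the sign of a coordination game, a folk theorem holds, with $k$ independent of the discount factor. Otherwise only static Nash behavior survives. In the Prisoner's Dilemma, cooperation is sustainable exactly when the payoffs of both sides are defensive or both are offensive. For shocks of any size we give a formula that bounds the payoffs attainable with complete records. In almost every game, bounded records either are useless or, under an interiority condition, attain this bound.

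**JEL Classification:** C72, C73, D83. **Keywords:** community enforcement; folk theorem; purification; bounded memory; equilibrium index.

## 1 Introduction

Suppose that Alice is about to hire Bob, a contractor whom she will never meet again. Each can profit by cutting corners. A platform shows each of them what the other did in the last few jobs. It does not show how earlier partners behaved, so Alice cannot tell whether a bad entry records cheating or the punishment of a cheater. Everyone has small private reasons for preferring one action to another, and a few users ignore incentives altogether. Can such records make the community cooperate?

The known answers mostly concern particular games. Takahashi (2010) sustains cooperation in every Prisoner's Dilemma by keeping all agents indifferent. Heller and Mohlin (2018) add committed agents. They find cooperation when defection is more tempting against a defector (a *defensive* game), but not when it is more tempting against a cooperator (an *offensive* game). Bhaskar and Thomas (2019) add payoff shocks to a trust game and find that perfect bounded records unravel. What has been missing is a criterion for general games, together with a description of what can be sustained when the criterion holds.

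*Our main result supplies both.* In a generic social dilemma with any number of actions, bounded records robustly sustain either every strictly individually rational outcome or nothing beyond Nash equilibrium. A sign test on the payoff matrices tells which.

**Overview of the Model.** Two continuum populations are rematched in every period. Partners see the date, each other's last $k$ actions, and a random number specific to their match. Agents receive private payoff shocks in the manner of Harsanyi (1973), and a small share of them are committed. An outcome is *robustly sustainable* if patient agents can approximate it under all small shocks, whatever the committed agents do.

**Summary of Results.** An agent's future depends only on her own record. Thus the future affects a match only by adding a bonus to each of her own actions. Everything turns on whether such bonuses can create multiple equilibria.

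If they cannot, then partners must ignore the entry that is about to expire, and the record unravels (Theorem 2). If they can, then the choice between two equilibria pays an agent for old actions without changing her current bonuses. We show that this one instrument, however small its stakes, lets bounded records do everything that complete records can (Theorem 3). For small shocks, the first question reduces to the signs of determinants, and the attainable set becomes the individually rational set (Theorem 1).

**Structure.** Sections 2 and 3 set out the model and the solution concept. Section 4 states the main theorem, and Section 5 treats shocks of any size. Section 6 reviews earlier work and Section 7 concludes. Complete proofs are in the Appendix.

## 2 Model

### 2.1 Environment

The stage game $G$ has finite action sets $A_1,A_2$, each with at least two elements. Let $A=A_1\times A_2$, and let $j$ denote the partner of $i$. In the payoff $u_i(x,y)$ the player's own action comes first. Payoffs extend linearly, and $u_i(\cdot,\beta)\in\mathbb R^{A_i}$ is the vector of payoffs against $\beta$. Write $\|u\|$ for the largest absolute payoff.

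There is a unit mass of agents in each role. In each period $t=0,1,\dots$ they are matched uniformly and independently of the past, and aggregate frequencies equal probabilities. The discount factor is $\delta<1$.

An agent's *record* $r$ is the sequence of her last $\min(k,t)$ actions. Records are *bounded* if $k<\infty$ and *complete* if $k=\infty$. We write $rx$ for the record that follows $r$ after action $x$. Partners observe $t$, both records, and a uniform draw $\omega\in[0,1]$ that is independent across matches and is not recorded.

### 2.2 Perturbed Environment

Before acting, an agent privately draws $\xi\in\mathbb R^{A_i}$ from a law $F_i$, independently across agents and periods. Her payoff is $u_i(x,y)+\sigma\xi(x)$, where $\sigma>0$. For an *index* $z\in\mathbb R^{A_i}$, define

$$W_i(z)=\mathbb E\max_x\,[z(x)+\sigma\xi(x)],\qquad P_i(z)=\nabla W_i(z).$$

Thus $P_i(z)$ is the vector of choice probabilities.

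The pair $F=(F_1,F_2)$ is *admissible* if each $F_i$ has mean zero, an everywhere positive density, and real-analytic choice probabilities. Examples are logit shocks, normal shocks, and the sum of any mean-zero shock and an independent nondegenerate normal one. The function $W_i$ is convex and 1-Lipschitz in the sup norm, and

$$\max z\le W_i(z)\le \max z+W_i(0),\qquad W_i(0)=O(\sigma).$$

A share $\epsilon\ge0$ of each population is *committed*. Each committed agent follows one of finitely many arbitrary strategies, which map the records and actions she has seen or played into mixed actions. The other agents are *normal*. Types are private.

### 2.3 Discussion of the Model

The model is the repeated-game model of Heller and Mohlin (2018, Appendix A), with three changes.

1. *Two populations.* This allows asymmetric games.
2. *Payoff shocks.* These rule out arrangements in which an indifferent agent breaks ties according to payoff-irrelevant information. We let $\epsilon$ vanish before $\sigma$, so every record is held mostly by normal agents.
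3. *Randomization within the match.* The draw $\omega$ is used only to select between two equilibria. Allowing it, like allowing calendar time, strengthens our negative results and weakens our positive ones.

## 3 Solution Concept

### 3.1 Equilibrium

In an *equilibrium*, normal agents act optimally after every private history, given the behavior of the populations. Strategies are unrestricted. However, each partner is a fresh draw, so an agent faces a Markov decision problem with state $(t,r)$. Ties have probability zero. An equilibrium therefore amounts to choice probabilities $\alpha_{i,t}$ and bounded values $V_{i,t}$ such that

$$\alpha_{i,t}(r,r',\omega)=P_i(z),\qquad V_{i,t}(r)=\mathbb E_{r',\omega}W_i(z),\qquad z=u_i\big(\cdot,\bar\alpha_{j,t}(r',r,\omega)\big)+\delta V_{i,t+1}(r\,\cdot). \tag{1}$$

Here $\bar\alpha_j=(1-\theta_j)\alpha_j+\chi_j$ is the partner's average action. The number $\theta_j$ is the committed share of the holders of $r'$, and $\chi_j(y)$ is the share who are committed and play $y$ against $r$. These shares, and the distribution of $r'$, are generated by past play.

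The equilibrium *payoff* is $((1-\delta)V_{i,0})_{i=1,2}$. The *outcome* is the discounted average distribution of action profiles.

### 3.2 Robustly Sustainable Outcomes

**Definition 1.** An outcome $\lambda\in\Delta(A)$ is *robustly sustainable* if for every $\eta>0$ there are $\bar k<\infty$ and $\bar\delta<1$ with the following property. For every admissible $F$, every sufficiently small $\sigma$, every finite $k\ge\bar k$ and every $\delta\ge\bar\delta$, there is $\bar\epsilon>0$ such that, for all $\epsilon\in[0,\bar\epsilon]$ and all commitment strategies, some equilibrium outcome is within $\eta$ of $\lambda$.

In particular, the record need not lengthen as agents become more patient or as the shocks shrink.

### 3.3 Augmented Games

Given *bonuses* $w=(w_1,w_2)$ with $w_i\in\mathbb R^{A_i}$, the *augmented game* has payoffs $u_i(x,y)+w_i(x)+\sigma\xi(x)$. When $\epsilon=0$, each match plays an equilibrium of the augmented game with $w_i=\delta V_{i,t+1}(r\,\cdot)$. Adding a constant to $w_i$ does not affect play.

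Define $\Psi$ on $\mathbb R^{A_1}\times\mathbb R^{A_2}$ by

$$\Psi_i(z)=z_i-u_i(\cdot,P_j(z_j)).$$

The equilibria of the augmented game correspond to the solutions of $\Psi(z)=w$. We call a point $z$ a *regime*. It has bonuses $w=\Psi(z)$, actions $\alpha_i=P_i(z_i)$, *values* $\phi_i=W_i(z_i)$, and *stage payoffs* $\pi_i=\phi_i-\alpha_i\cdot w_i$. It is *nondegenerate* if $\det D\Psi(z)\ne0$.

The map $\Psi$ is the identity plus a bounded map. It is therefore proper, has degree one, and is onto.

## 4 Small Shocks: All or Nothing

### 4.1 A Classification of Games

Take $I=\{x_0,\dots,x_{n-1}\}\subseteq A_1$ and $J=\{y_0,\dots,y_{n-1}\}\subseteq A_2$, with $n\ge2$. Player 1's *interaction determinant* is

$$D_1(I,J)=\det\big[u_1(x_p,y_q)-u_1(x_0,y_q)-u_1(x_p,y_0)+u_1(x_0,y_0)\big]_{p,q=1}^{n-1}.$$

Define $D_2(I,J)$ in the same way from player 2's payoffs at the same profiles. The product $D_1D_2$ does not depend on the order of the actions, and bonuses do not change it.

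**Definition 2.** The pair $(I,J)$ is a *coordination subgame* if $(-1)^nD_1(I,J)D_2(I,J)>0$.

For $n=2$ this says that suitable bonuses give the subgame two strict equilibria. In general it says that a completely mixed equilibrium of the subgame, with any bonuses, has index $-1$.

We call $G$ a *social dilemma* if each player has some action profile at which she is not best replying and yet earns more than her pure-action minmax. We call $G$ *generic* if:

- **(G1)** All interaction determinants are nonzero.
- **(G2)** For each player and each $n\ge2$, no affine combination of $n-1$ of her actions gives her the same payoff against $n$ distinct actions of her partner.

These conditions hold for almost every game, and for almost every symmetric game.

Player $i$'s *punishment payoff* is

$$\underline v_i=\min_{\beta\in\Delta(A_j)}\max_x u_i(x,\beta),$$

where, if $|A_j|>|A_i|$, we require $\beta$ to use fewer than $|A_i|$ actions. When the players have equally many actions this is the usual mixed minmax. It never exceeds the pure-action minmax.

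### 4.2 The Dichotomy

**Theorem 1.**

1. *Let $G$ be a generic social dilemma with a coordination subgame. Then every $\lambda\in\Delta(A)$ that gives each player $i$ more than $\underline v_i$ is robustly sustainable.*
2. *Let $G$ be any game without a coordination subgame. Then every robustly sustainable outcome is a Nash equilibrium outcome of $G$. Indeed, with logit shocks of any size and $\epsilon=0$, for every finite $k$ and every $\delta$, the only equilibrium repeats the unique logit equilibrium of $G$.*

*Sketch of Proof.* For part 2, we expand $\det D\Psi$ under logit shocks as one plus a positively weighted sum of the numbers $(-1)^{n-1}D_1D_2$. Without a coordination subgame, every augmented game therefore has a unique equilibrium, and records unravel.

For part 1, each agent has a balance computed from her recent actions. Agents with large positive balances must be rewarded, and those with large negative balances punished. The same bonuses must induce a partner to do this and to treat other agents as usual. To punish an agent, we let her mix slightly differently from the rest of her population, in a direction that makes minmaxing her the partner's best reply. To reward her, we use other periods in which her population plays a nearly pure action. A fixed-point argument finds a schedule that does enough of both. Finally, the coordination subgame is played occasionally, and the choice of its equilibrium settles each balance before the actions behind it expire. ∎

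### 4.3 The Prisoner's Dilemma and Symmetric Games

Consider the Prisoner's Dilemma with $u_i(c,c)=1$, $u_i(d,c)=1+g_i$, $u_i(c,d)=-l_i$ and $u_i(d,d)=0$, where $g_i,l_i>0$. Then $D_i=l_i-g_i$. Player $i$ is defensive if this number is positive and offensive if it is negative.

**Corollary 1.** *If $(l_1-g_1)(l_2-g_2)>0$, every outcome that gives both players positive payoffs is robustly sustainable. Otherwise no outcome other than mutual defection is, and bounded records unravel under every admissible $F$.*

Thus being offensive is not in itself an obstacle once normal agents have private shocks. Among symmetric Prisoner's Dilemmas, the only failure is the donation game, $g=l$. Among asymmetric ones there is an open set of failures, in which one side is offensive and the other defensive.

**Corollary 2.** *A symmetric game has no coordination subgame if and only if the sum of the players' payoffs is additively separable in their actions. In every generic symmetric social dilemma, every outcome that gives both players more than their mixed minmax is robustly sustainable.*

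The next example shows that the test cannot be confined to $2\times2$ subgames.

**Example 1.** The players choose efforts $x,y\in\{0,1,2\}$ and receive $20y-10x+X_{xy}$ and $20x-10y-Y_{xy}$, respectively. Here $X_{xy}=Y_{xy}=0$ if $xy=0$, and for $x,y\in\{1,2\}$,

$$X=\begin{pmatrix}2&3\\3&5\end{pmatrix},\qquad Y=\begin{pmatrix}1&3\\3&7\end{pmatrix}.$$

This is a generic social dilemma in which zero effort is dominant. Player 1's payoff is strictly supermodular and player 2's is strictly submodular, so no $2\times2$ subgame passes the test. The whole game does, since $D_1=1$ and $D_2=-2$. Hence full effort is robustly sustainable. If either player loses the intermediate effort level, nothing but zero effort is.

## 5 Shocks of Any Size

In this section $F$ and $\sigma$ are fixed, and $G$ need not be a social dilemma.

### 5.1 Rigid and Flexible Games

**Definition 3.** The perturbed game is *rigid* if every augmented game has a unique equilibrium. It is *flexible* if some augmented game has two nondegenerate equilibria whose values differ for both players.

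**Proposition 1.** *For Lebesgue-almost every $(u_1,u_2)$, the perturbed game is rigid or flexible.*

**Theorem 2.** *Suppose that the perturbed game is rigid, and fix $k<\infty$ and $\delta$. If $\epsilon=0$, then in every equilibrium every match plays the equilibrium with zero bonuses. As $\epsilon\to0$, the normal agents' play converges to it, uniformly over equilibria, commitment strategies, dates and records.*

### 5.2 The Attainable Payoffs

Fix the partner's bonuses $w_j$, and define

$$M_i(w_j)=\sup\,[\phi_i-\max w_i],\qquad m_i(w_j)=\inf\,[\phi_i-\min w_i],$$

where both extrema are over the regimes in which $j$ has bonuses $w_j$. The first is the most that an agent can be given when her future can only get worse. The second is the least that she can be given when it can only get better. Both functions are bounded, and taking $w_i=0$ shows that $m_i\le M_i$.

Let $\mathcal V$ be the set of vectors $\mathbb E_\nu(\pi_1,\pi_2)$, where $\nu$ is a finitely supported lottery over regimes that satisfies

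$$\mathbb E_\nu\, m_i(w_j)\ \le\ \mathbb E_\nu\,\pi_i\ \le\ \mathbb E_\nu\, M_i(w_j),\qquad i=1,2. \tag{2}$$

**Theorem 3.**

1. *If $\epsilon=0$, every equilibrium payoff lies in $\mathcal V$, for every $\delta$ and every $k\le\infty$.*
2. *Suppose that the perturbed game is flexible and that some lottery satisfies all of (2) strictly. For every $\eta>0$ there are $\bar k$ and $\bar\delta<1$ with the following property. If $\bar k\le k<\infty$, $\delta\ge\bar\delta$, and $\epsilon$ is small enough, then for all commitment strategies every point of $\mathcal V$ is within $\eta$ of an equilibrium payoff.*

So under the hypotheses of part 2, patient agents lose nothing in the limit from the expiry of old entries. The proof of Theorem 1 verifies these hypotheses for generic social dilemmas with a coordination subgame and small shocks.

## 6 Related Literature

**Community Enforcement.** Kandori (1992), Ellison (1994), and Deb, Sugaya and Wolitzky (2020) sustain cooperation without records in finite populations. Kandori also proves a folk theorem with labels whose updating uses the partner's label. Takahashi (2010) uses only the partner's own actions, and applies his construction by indifference to games beyond the Prisoner's Dilemma. Heller and Mohlin (2018) raise the question of robustness to committed agents.

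**Records and Coordination.** The closest work is that of Clark, Fudenberg and Wolitzky (2020, 2021). We take from them the analysis of a match as a game augmented by continuation values, and they stress the importance of coordination motives. They support every strictly individually rational action when records use both partners' actions. For records of own actions, they characterize strict, coordination-proof steady states of the Prisoner's Dilemma. We allow mixing and calendar time, and we do not impose coordination-proofness. Pei (2024) studies erasable records. He obtains purifiable partial cooperation in submodular Prisoner's Dilemmas, using matches in which one side cooperates and the other defects.

**Purification with Bounded Memory.** The induction in Theorem 2 comes from Bhaskar (1998), Bhaskar, Mailath and Morris (2013), and Bhaskar and Thomas (2019), where uniqueness is due to sequential moves. Bhaskar, Mailath and Morris (2008) study the purification of belief-free equilibria between fixed partners. Our contribution is to identify the simultaneous-move games in which the induction applies, and to prove a converse.

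**Methods.** The bounds in (2) are analogous to those of Fudenberg and Levine (1994) and, more closely, to those of Ely, Hörner and Olszewski (2005), from whom we borrow the word "regime." The sign in Definition 2 is Shapley's (1974) index. We also use a drift argument of the kind in Hajek (1982) and the inversion of choice probabilities in Hofbauer and Sandholm (2002). Both are reproved where needed.

## 7 Conclusion

In generic social dilemmas, bounded records of own actions robustly support cooperation exactly when the game contains a coordination subgame. That subgame may consist of dominated actions and may be played only rarely. When it exists, a folk theorem follows.

Our construction uses calendar time and randomization within matches, and it requires committed agents to be rare relative to the shocks. Whether these features can be dropped remains open.

## Appendix A: Proofs

We use Hadamard's theorem: a proper $C^1$ self-map of Euclidean space whose Jacobian never vanishes is a diffeomorphism. In particular, the perturbed game is rigid if $\det D\Psi>0$ everywhere.

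### A.1 Proof of Theorem 2 (Rigid Games Unravel)

Values are bounded by $(\|u\|+W_i(0))/(1-\delta)$. Hence the indices in (1) lie in a fixed compact set, and normal agents play every action with probability at least some $p>0$. Every record therefore has $\theta\le\epsilon/((1-\epsilon)p^k)$. It follows that the indices in each match satisfy $\Psi(z)=w+O(\epsilon)$, where $w$ is the pair of continuation bonuses.

The map $\Psi$ is a proper continuous bijection, so its inverse is continuous. Let $f$ be a modulus of continuity of the inverse on the relevant compact set, with $f(0)=0$.

Let $\Omega_n$ be the supremum of $|V_{i,t}(r)-V_{i,t}(\tilde r)|$ over $i$, $t$, and records that agree in their last $\min(n,t)$ entries. Then $\Omega_k=0$. If two records agree in their last $n-1$ entries, their bonuses differ by at most $\Omega_n$. Comparing their matches with the same $(r',\omega)$ gives

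$$\Omega_{n-1}\le f\big(\Omega_n+O(\epsilon)\big).$$

Thus $\Omega_0=0$ when $\epsilon=0$, and $\Omega_0\to0$ uniformly as $\epsilon\to0$. Every bonus vector is within $\Omega_0$ of a constant vector, and the claim follows from the continuity of $\Psi^{-1}$. ∎

### A.2 Proof of Proposition 1 (Almost Every Game Is Rigid or Flexible)

Let $U_i$ be player $i$'s payoff matrix, with her own actions as rows. Then

$$\det D\Psi(z)=\det\big(\mathrm{Id}-U_1\,DP_2(z_2)\,U_2\,DP_1(z_1)\big). \tag{3}$$

For fixed $z$ this is a nonzero polynomial in the payoffs, affine in each entry separately. Let $Z$ be the closed set of payoffs for which it is nonnegative at every $z$.

Suppose that $u\in Z$ and that (3) vanishes at some $z$. Expand the polynomial for this $z$ around $u$. Its lowest-order homogeneous part has positive degree and is affine in each variable. That part averages to zero over sign changes of the variables, so it is negative on an open cone. Hence $u$ is not a density point of $Z$. By Lebesgue's density theorem, almost every $u\in Z$ has $\det D\Psi>0$ everywhere, and is rigid.

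Now let $u\notin Z$. By Sard's theorem, some regular value of $\Psi$ has a preimage with negative Jacobian. Since $\Psi$ has degree one, there is a second preimage. The actions $\alpha,\alpha'$ of these two nondegenerate equilibria differ for both players, because each player's action determines the other's.

Add a function $f_i(y)$ of the partner's action to each $u_i$. This changes neither the equilibrium actions nor (3), and it shifts $i$'s difference in values by $f_i\cdot(\alpha_j-\alpha'_j)$. So almost every such addition makes the game flexible. Flexibility is an open condition by the implicit function theorem, and Fubini's theorem completes the proof. ∎

### A.3 The Construction with Bounded Records

Define $M_i^K$ and $m_i^K$ as $M_i$ and $m_i$, but with the restriction $\|w_i\|_\infty\le K$. We still have $m_i^K\le M_i^K$.

**Proposition 2.** *Fix the action sets and positive numbers $K,N,s,\eta$. There are $\bar k$ and $\bar\delta<1$ with the following property. Suppose that $\|u\|\le K$, that $W_i(0)\le K$, and that:*

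- *some bonuses $w^S$, bounded by $K$, admit nondegenerate equilibria $z',z''$ with $|e_i|\ge s$ for both $i$, where $e_i=W_i(z_i'')-W_i(z_i')$;*
- *$\nu$ is a lottery over at most $N$ regimes, with bonuses bounded by $K$, such that*

$$\mathbb E_\nu m_i^K+s\le\mathbb E_\nu\pi_i\le\mathbb E_\nu M_i^K-s,\qquad i=1,2. \tag{4}$$

*Then for all finite $k\ge\bar k$ and all $\delta\ge\bar\delta$ there is $\bar\epsilon>0$ such that, for all $\epsilon\le\bar\epsilon$ and all commitment strategies, some equilibrium has outcome and payoff within $\eta$ of those of $\nu$.*

*Proof.* The letter $C$ denotes constants that depend only on $K$, $N$ and the action sets. We omit the subscript $i$ where possible.

**Step 1: Cycles.** Time is divided into *cycles* of $\ell$ periods. Period $0$ of a cycle is the *settlement period*. Assign regimes to periods $1,\dots,\ell-1$, with frequencies within $1/(\ell-1)$ of their probabilities under $\nu$.

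During a cycle each agent has a fixed *mode* $\tau\in\{0,+,-\}$, called neutral, high or low. In period $t\ge1$, neutral agents have the bonuses $w^0_{i,t}$ of the assigned regime, and two neutral agents play that regime. For each $i$, choose regimes that nearly attain $M_i^K(w^0_{j,t})$ and $m_i^K(w^0_{j,t})$. These define the bonuses $w^+_{i,t}$ and $w^-_{i,t}$, and the play of high and low agents against neutral partners. For each remaining pair of modes, choose any equilibrium of the corresponding augmented game.

We may assume that all these equilibria are nondegenerate. To see this, note that the matches involving a neutral agent are freely parametrized by six indices $z_i^\tau$, through

$$w^0=\Psi(z^0),\qquad w_i^\pm=z_i^\pm-u_i\Big(\cdot,\,P_j\big(w_j^0+u_j(\cdot,P_i(z_i^\pm))\big)\Big).$$

This map from six indices to six bonus vectors is analytic. It is the identity plus a bounded map, so it is onto. Its Jacobian is therefore not identically zero, and hence is nonzero on a dense set. So the image of every nonempty open set has interior. By the theorems of Sard and Fubini, for almost every six-tuple all nine pairs $(w_1^\tau,w_2^{\tau'})$ are regular values of $\Psi$. An arbitrarily small change in the indices thus suffices.

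Let $\phi_t(\tau,\tau')$ and $\pi_t(\tau,\tau')$ be the value and stage payoff of mode $\tau$ against mode $\tau'$. By (4), for large $\ell$,

$$\sum_{t=1}^{\ell-1}\big[\phi_t(+,0)-\max w_t^+-\pi_t(0,0)\big]\ge\frac{s\ell}2,\qquad 
\sum_{t=1}^{\ell-1}\big[\pi_t(0,0)-\phi_t(-,0)+\min w_t^-\big]\ge\frac{s\ell}2. \tag{5}$$

In the settlement period everyone has bonuses $w^S$. Each record has a *rate* $\kappa_i(r)$, defined below. A match with records $r_1,r_2$ plays $z''$ if $\omega<\frac12+\kappa_1(r_1)+\kappa_2(r_2)$, and $z'$ otherwise. We call the behavior just described the *baseline*.

**Step 2: The ledger.** A *round* consists of $h+1$ cycles, and a *block* consists of $R$ rounds, or $T=R(h+1)\ell$ periods. Every agent, normal or committed, has a *balance* $b_t$ and an *old claim* $o_t$, both initially zero.

Let $\mu_j$ be the distribution of modes in population $j$ during the current cycle, and let $\bar\kappa_j$ be its mean rate. Put $\hat\alpha_i=\frac12(P_i(z_i')+P_i(z_i''))$. For an agent in mode $\tau$, and for $t\ge1$, define

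$$c_t=\sum_{\tau'}\mu_j(\tau')\pi_t(0,\tau'),\qquad \Delta_t(x)=w_t^\tau(x)-\sum_{\tau'}\mu_j(\tau')\phi_t(\tau,\tau')+c_t .$$

For the settlement period define

$$c_0=W_i(z_i')+(\tfrac12+\bar\kappa_j)e_i-\hat\alpha_i\cdot w_i^S,\qquad \Delta_0(x)=w_i^S(x)-\hat\alpha_i\cdot w_i^S .$$

After action $x$ in period $t$ of a cycle, the ledger is updated by

$$\delta b_{t+1}=b_t+\Delta_t(x),\qquad \delta o_{t+1}=o_t-\kappa_i e_i\mathbf 1_{\{t=0\}} .$$

At the start of a block, the balance becomes the old claim and is then reset to zero. The agent's rate for that block is

$$\kappa_i=\frac{o}{e_i\sum_{n=0}^{R(h+1)-1}\delta^{n\ell}} . \tag{6}$$

This makes the old claim exactly zero at the end of the block.

Modes are assigned at the start of each cycle. Let $x_i^*$ be a most likely action under $\hat\alpha_i$. An agent is *flagged* in the last cycle of a round if she played $x_i^*$ in the settlement periods of all $h$ preceding cycles. She is neutral unless she is flagged or $|b|>B$. In either of those cases she is high if $b>0$ and low otherwise. The flags serve to correct balances a few agents at a time.

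Given the deterministic aggregate path, the balance and the mode depend only on the agent's actions in the current block. The old claim and the rate depend only on her actions in the preceding block. All four are therefore functions of the date and the record when $k\ge\bar k:=2T$.

Put $Y_t=b_t+o_t$. By construction, $\delta Y_{t+1}(r\,\cdot)$ equals the prescribed bonus vector plus a constant. Substitution also shows that, with continuation values $Y_{t+1}$ and baseline play,

$$\mathbb E_{r',\omega}W_i(z)=Y_t(r)+c_t . \tag{7}$$

We now construct play one cycle at a time, maintaining the following property for constants $\Gamma$ and $\rho$ chosen in Step 4:

> $(*)$ At the start of each cycle, before any reset, every balance satisfies $|b|\le B+\Gamma$. During the cycle, at most a share $\rho$ of each population is committed or non-neutral.

If $\delta^T\ge\frac12$, then $(*)$ and (6) give $|\kappa|\le2(B+\Gamma)/(sR)$. We will take $R$ large enough that this is below $\frac18$.

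**Step 3: Exact equilibrium within a cycle.** Let $\iota\in(0,\frac18)$ be less than half of every action probability in the finitely many baseline equilibria. Suppose that normal play in earlier cycles was within $\iota$ of the baseline. The modes, rates and ledger formulas for the current cycle are then already determined.

A *candidate* specifies two things. The first is the normal agents' mixed actions, within $\iota$ of the baseline, for each period of the cycle, each pair of records and, in the settlement period, each of the two selections. The second is a correction $\zeta_i(r)\in[-\iota,\iota]$, which is added to $\kappa_i(r)$ in the selection probability but not in the ledger. Candidates form a compact convex subset of a Euclidean space.

A candidate determines the record distributions and the shares $\theta,\chi$ throughout the cycle, and it does so continuously. Every record has normal mass at least $(1-\epsilon)\iota^k$. Hence $\theta$ and $\chi$ are $O(\epsilon)$, uniformly over cycles, candidates and commitment strategies.

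Hold these data fixed, take $Y$ as the value at the end of the cycle, and work backward. In each match we must solve

$$z_i=w_i+u_i\big(\cdot,(1-\theta_j)P_j(z_j)+\chi_j\big),\qquad i=1,2,$$

where, inductively, $w_i$ is the prescribed bonus vector plus a constant plus $O(\epsilon)$. By nondegeneracy and the implicit function theorem, there is a locally unique solution. It is continuous in the data and, after removing the constants, is within $O(\epsilon)$ of the baseline.

The mode distributions do not depend on the candidate. So by (7), the value at each $t\ge1$ is $Y_t$ plus a constant common to all records plus $O(\epsilon)$, which continues the induction. In the settlement period the value of record $r$ is

$$Y_0(r)+\sum_{t=0}^{\ell-1}\delta^tc_t+e_i\bar\zeta_j+e_i\zeta_i(r)+\psi_i(r).$$

Here $\bar\zeta_j$ is the population mean of $\zeta_j$, and the remainder $\psi_i(r)$ is $O(\epsilon)$ and continuous in the candidate.

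Map the candidate to the choice probabilities just computed and the corrections $-\psi_i(r)/e_i$. For $\epsilon$ below a threshold that is the same in all cycles, this is a continuous self-map of the set of candidates. By Brouwer's theorem it has a fixed point. There, (1) holds throughout the cycle, and the initial value is exactly $Y_0(r)$ plus a bounded constant that does not depend on $r$.

**Step 4: Verification of $(*)$.** Choose $\rho$ small and then $\ell$ large. When at most $\rho$ of the partners are non-neutral, (5) implies that, for every sequence of actions, a high agent has

$$\sum_{t=0}^{\ell-1}\Delta_t\le-\frac{s\ell}2+C\rho\ell+C\le-2 .$$

Likewise a low agent has $\sum_t\Delta_t\ge2$. In every mode $|\sum_t\Delta_t|\le\Gamma-1$, where $\Gamma=C\ell+1$. For a neutral normal agent, the conditional expectation of $\sum_t\Delta_t$ is at most $C(\ell\iota+\max|\kappa|)$ in absolute value, because it is zero under baseline play with zero rates.

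Let $B\ge\Gamma$. If $|b|\le B+\Gamma$, the change in $b$ over a cycle differs from $\sum_t\Delta_t$ by an amount that vanishes uniformly as $\delta\to1$. Take this amount below one. Then a cycle moves $b$ by at most $\Gamma$, downward by at least one in the high mode, and upward by at least one in the low mode. So the bound $|b|\le B+\Gamma$ is preserved for every record.

It remains to bound the non-neutral share. We have

$$s\le|e_j|\le K\|P_i(z_i'')-P_i(z_i')\|_1\le4K\big(1-\hat\alpha_i(x_i^*)\big).$$

Set $2p=\min\{1/|A_1|,\,1/|A_2|,\,s/(4K)\}$, so that $\hat\alpha_i(x_i^*)\in[2p,1-2p]$. When $\iota$ and the rates are small, a normal agent plays $x_i^*$ in each settlement period with conditional probability in $[p,1-p]$. She is therefore flagged in a given round with conditional probability between $p^h$ and $(1-p)^h$. Choose $h$ so that $(1-p)^h\le\rho/3$.

Let $X_n$ be a normal agent's $|b|$ at the start of round $n$ of the current block, so that $X_0=0$. Put $\Gamma'=(h+1)\Gamma$. Suppose that the expected change of $b$ in a neutral cycle is at most $p^h/(2(h+1))$ in absolute value. If $X_n>\Gamma'$, the balance keeps its sign throughout the round, and every non-neutral cycle lowers $|b|$ by at least one. Hence

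$$\mathbb E[X_{n+1}-X_n\mid\text{past}]\le-p^h/2\quad\text{on }\{X_n>\Gamma'\}.$$

Also $|X_{n+1}-X_n|\le\Gamma'$ always. Take $\beta=p^h/(4\Gamma'^2)$. The inequality $e^a\le1+a+a^2$ for $|a|\le1$ gives

$$\mathbb E e^{\beta X_{n+1}}\le(1-\beta p^h/4)\,\mathbb E e^{\beta X_n}+e^{2\beta\Gamma'} .$$

Thus $\mathbb Ee^{\beta X_n}\le4e^{2\beta\Gamma'}/(\beta p^h)$, a bound that involves neither $B$ nor $R$. By Markov's inequality we can choose $B$ so that $\Pr(X_n>B-\Gamma')\le\rho/3$. If $\epsilon\le\rho/3$, the share of agents who are committed, flagged, or have $|b|>B$ is then at most $\rho$. This estimate uses only earlier cycles, so $(*)$ follows by induction.

The constants are chosen in the order $\rho,\ell,p,h,B,R,\bar\delta$. The choice of $R$ makes the rates as small as required above, and the choice of $\bar\delta$ does the same for the discounting errors. All of these depend only on $K,N,s,\eta$ and the action sets. Only $\iota$ and $\bar\epsilon$, which are chosen last, depend on anything else.

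**Step 5: Conclusion.** At the start of each cycle, let $V$ be $Y$ plus the discounted sum of the constants that Step 3 produces in that cycle and all later ones. Within cycles, define $V$ by backward induction. Constants do not affect choices, so $V$ is a bounded solution of (1), and we have an equilibrium.

Outside settlement periods, a share at least $1-2\rho$ of the matches are between neutral normal agents, who approximately play the assigned regime. All expected stage payoffs are bounded by $2K$. The outcome and payoff therefore differ from those of $\nu$ by at most $C(\rho+1/\ell)$, plus terms that vanish with $1-\delta$, $\iota$, $\epsilon$ and the perturbation in Step 1. The total can be made less than $\eta$. ∎

### A.4 Proof of Theorem 3 (The Attainable Payoffs)

**Part 1.** Let $\nu$ be the discounted distribution of the regimes played in equilibrium. The equilibrium payoff is $\mathbb E_\nu\pi$.

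Let $\overline V_t=\max_rV_{i,t}(r)$. In every match $\phi_i\le M_i(w_j)+\max w_i$, and $\max w_i\le\delta\overline V_{t+1}$. The distribution of the partner's bonuses does not depend on $r$. Hence

$$\overline V_t\le\mathbb E_tM_i(w_j)+\delta\overline V_{t+1}.$$

Summing over $t$ gives $(1-\delta)V_{i,0}\le\mathbb E_\nu M_i$. The same argument with minima gives the lower bound in (2). The mean of the bounded vector $(\pi_i,m_i,M_i)_{i=1,2}$ lies in the convex hull of its range, so $\nu$ can be replaced by a finitely supported lottery.

**Part 2.** Mixing any lottery that satisfies (2) with one that satisfies it strictly gives a strict one. Since $\mathcal V$ is bounded, finitely many strict lotteries approximate all its points within $\eta/2$. As $K\to\infty$ we have $M_i^K\uparrow M_i$ and $m_i^K\downarrow m_i$. So these lotteries satisfy the hypotheses of Proposition 2 for common $K,N,s$. Apply it with $\eta/2$. ∎

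### A.5 Proof of Theorem 1, Part 2 (No Coordination Subgame)

Under logit shocks, $DP_i=(\operatorname{diag}\alpha_i-\alpha_i\alpha_i^\top)/\sigma$. For $I=\{x_0,\dots,x_{n-1}\}\subseteq A_i$, identify actions with unit vectors and put

$$\alpha_i^I=\prod_{x\in I}\alpha_i(x),\qquad E_I=(x_1-x_0)\wedge\dots\wedge(x_{n-1}-x_0).$$

For any $|A_i|\times(n-1)$ matrices $X,Y$, the Schur complement and Cauchy–Binet formulas give

$$\det(X^\top\sigma DP_i\,Y)=\det\big([\mathbf 1\ X]^\top\operatorname{diag}\alpha_i\,[\mathbf 1\ Y]\big)=\sum_{|I|=n}\alpha_i^I\det[\mathbf 1\ X]_I\det[\mathbf 1\ Y]_I .$$

The minor $\det[\mathbf 1\ X]_I$ is the inner product of $E_I$ with the wedge of the columns of $X$. Therefore

$$\textstyle\bigwedge^{n-1}DP_i=\sigma^{-(n-1)}\sum_{|I|=n}\alpha_i^I\,E_IE_I^\top .$$

Moreover $E_I^\top(\bigwedge^{n-1}U_1)E_J=D_1(I,J)$ and $E_J^\top(\bigwedge^{n-1}U_2)E_I=D_2(I,J)$. Applying the identity $\det(\mathrm{Id}-H)=\sum_q(-1)^q\operatorname{tr}\bigwedge^qH$ to (3) yields

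$$\det D\Psi=1+\sum_{n\ge2}\sigma^{-2(n-1)}\sum_{|I|=|J|=n}\alpha_1^I\alpha_2^J\,(-1)^{n-1}D_1(I,J)D_2(I,J).$$

Without a coordination subgame this is at least one. So the game is rigid, and Theorem 2 gives the second assertion. The first follows because every limit of logit equilibria as $\sigma\to0$ is a Nash equilibrium. ∎

### A.6 Proof of Theorem 1, Part 1 (The Folk Theorem)

We verify the hypotheses of Proposition 2, with $K,N,s$ independent of $F$ and of small $\sigma$.

A bimatrix game without shocks is *nondegenerate* if no mixed action has more pure best replies than the size of its support. We use two standard facts about such games.

**Fact 1** (Shapley, 1974). There are finitely many equilibria, each with supports $I,J$ of equal size $n$. Normalize payoffs to be positive. Define the index of an equilibrium as $(-1)^{n-1}$ times the sign of the product of the determinants of the two payoff matrices on $I\times J$. Then the indices sum to one.

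**Fact 2** (see Govindan, Reny and Robson, 2003; McLennan, 2018). Each equilibrium is an essential fixed point of the best-reply correspondence. That is, every continuous self-map of $\Delta(A_1)\times\Delta(A_2)$ whose graph lies close enough to the best-reply graph has a fixed point near it.

In Fact 1, player $i$'s determinant equals her equilibrium payoff times $D_i(I,J)$. For player 1, change the column basis to $(\alpha_2,\,y_1-y_0,\dots,y_{n-1}-y_0)$, which has determinant one, and subtract the first row from the others. Player 2 is symmetric. So an equilibrium whose supports form a coordination subgame has index $-1$.

**Lemma 1.** *For every admissible $F$ and all small $\sigma$, the first hypothesis of Proposition 2 holds, with $K$ and $s$ depending only on $G$.*

*Proof.* Let $(I,J)$ be a coordination subgame. In the game without shocks, choose bonuses that make the uniform mixtures on $I$ and $J$ an equilibrium and make all other actions strictly dominated. By (G1), all nearby bonuses $w$ also admit an equilibrium with supports $I,J$.

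For almost every $w$ the game is nondegenerate. This is because a tie among $n+1$ actions against a mixture of $n$ actions confines $n$ bonus differences to a set of dimension at most $n-1$. By Fact 1 there is then a second equilibrium. Supports determine an equilibrium by (G1), so its supports satisfy $I'\subsetneq I$ and $J'\subsetneq J$.

By (G1) there is an affine combination $q$ of the actions in $I$ against which all actions in $J$ give player 1 the same payoff $u_1(q,\cdot)$. Her value in the first equilibrium is therefore a constant plus $q\cdot w_1$. Similarly, her value in the second is a constant plus $q'\cdot w_1$, where $q'$ is supported on $I'$. By (G2), $q$ has no zero coordinate on $I$, so $q\ne q'$. There are finitely many possible $(I',J')$, so the two values differ for almost every $w$. The same holds for player 2. Fix such a $w$.

Given $F$, use Sard's theorem to choose regular values $w^\sigma$ of $\Psi$ with $w^\sigma\to w$ as $\sigma\to0$. The graph of $\alpha\mapsto(P_i(u_i(\cdot,\alpha_j)+w_i^\sigma))_i$ eventually lies in any given neighborhood of the best-reply graph. By Fact 2, the augmented game has equilibria near both of the equilibria above. They are nondegenerate, and their differences in value converge to nonzero limits that do not depend on $F$. ∎

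**Lemma 2.** *Let $\lambda$ give each player more than $\underline v_i$, and let $\eta>0$. There are $K,N,s$ such that, for every admissible $F$ and all small $\sigma$, some lottery with outcome within $\eta$ of $\lambda$ satisfies the second hypothesis of Proposition 2.*

*Proof.* Put $K_0=4\|u\|+1$. All bonuses below are bounded by a constant $K$ that depends only on $G$. The positive constants $C$ and $c$ also depend only on $G$.

We begin with two observations. First, given $w_j$, any index $z_i$ is part of a regime: set $\beta=P_j(w_j+u_j(\cdot,P_i(z_i)))$ and $w_i=z_i-u_i(\cdot,\beta)$. If $\max z_i=0$ and $\|w_i\|_\infty\le K$, this gives

$$M_i^K(w_j)\ge\min_x\,[u_i(x,\beta)-z_i(x)],\qquad m_i^K(w_j)\le\max_x\,[u_i(x,\beta)-z_i(x)]+O(\sigma). \tag{8}$$

Second, let $\alpha$ have full support on $S\subseteq A_i$. Then there is $v\in\mathbb R^S$, independent of $\sigma$ and with $\max v=0$, such that choosing from $S$ with index $\sigma v$ yields $\alpha$. We say that $v$ *generates* $\alpha$. To find it, maximize $\alpha\cdot v-\mathbb E\max_S(v+\xi)$. This objective is at most $-(\min\alpha)(\max v-\min v)$. So a maximizer exists, and it stays bounded when $\min\alpha$ is bounded away from zero. The first-order condition is the desired property.

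We use three kinds of regimes.

**(a) Regimes near a given profile.** Fix $a\in A$ and a small $\gamma>0$. Let $\beta_j^*$ attain $\underline v_i$. Choose sets $S_j\subseteq A_j$ of common size $\min(|A_1|,|A_2|)$ that contain $a_j$ and the support of $\beta_j^*$. The definition of $\underline v_i$ makes this possible.

Each player is given one of two indices, both equal to $-K_0$ outside $S_i$:

- *Pure:* $z_i$ is $0$ at $a_i$ and $-\gamma^2$ on the rest of $S_i$.
- *Mixed:* $z_i=\sigma v$ on $S_i$, where $v$ generates $(1-\gamma)a_i+\gamma\,\mathrm{unif}(S_i)$.

This gives four regimes. In each, for small $\sigma$, play is within $C\gamma$ of $a$ and $|\pi_i-u_i(a_i,a_j)|\le C\gamma$. If $i$ plays $\tilde\alpha$ instead of $\alpha_i$ while $w_j$ is held fixed, then $j$'s index becomes $z_j+u_j(\cdot,\tilde\alpha-\alpha_i)$. We claim that, whichever index $j$ has,

$$i\text{ pure}\ \Rightarrow\ M_i^K(w_j)\ge u_i(a_i,a_j)-C\gamma,\qquad\quad i\text{ mixed}\ \Rightarrow\ m_i^K(w_j)\le\underline v_i+C\gamma. \tag{9}$$

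Suppose that $i$ is pure. Consider the index that is $0$ at $a_i$ and $-K_0$ elsewhere. Since shocks are integrable, both this index and $z_i$ choose $a_i$ with probability $1-o(\sigma)$. So $j$'s index changes by $o(\sigma)$. Her choice probabilities are a fixed function of the index divided by $\sigma$, and this function is uniformly continuous because $F_j$ has a density. Her action therefore changes by $o(1)$, and (8) gives the first claim.

Suppose that $i$ is mixed. Let $v^*$ generate $(1-\gamma)\beta_j^*+\gamma\,\mathrm{unif}(S_j)$. Set

$$\tilde\alpha=\alpha_i+\gamma^2\big(\mathrm{unif}(A_i)-\alpha_i\big)+f,$$

where $f$ is supported on $S_i$, sums to zero, and solves

$$z_j+u_j(\cdot,\tilde\alpha-\alpha_i)=\sigma v^*+\text{constant}\quad\text{on }S_j .$$

This linear system has determinant $D_j(S_1,S_2)\ne0$. So $f$ exists, and $\|f\|\le C\gamma^2$ for small $\sigma$. On $S_i$, the limit of $\alpha_i$ is at least $\gamma/|S_i|$. Hence, for small $\gamma$ and then small $\sigma$, every coordinate of $\tilde\alpha$ is at least $\gamma^2/|A_i|$. It follows that $\tilde\alpha=P_i(\sigma\tilde v)$ with $\tilde v$ bounded as $\sigma\to0$.

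Against $\tilde\alpha$, player $j$'s index is $O(\gamma^2)$ on $S_j$ and $-K_0+O(\gamma^2)$ elsewhere. Her action therefore converges to $(1-\gamma)\beta_j^*+\gamma\,\mathrm{unif}(S_j)$. Applying (8) with the index $\sigma\tilde v$ gives the second claim.

**(b) Regimes with room to reward.** For $a\in A$, let each $z_i$ be $0$ at $a_i$ and $-K_0$ elsewhere. With the resulting bonuses, $j$ plays $a_j$ with probability tending to one whatever $i$ does. Taking $w_i=0$ shows that $M_i^K\ge\max_xu_i(x,a_j)-o(1)$. In a social dilemma each player fails to best reply at some profile. So the uniform lottery over these regimes has $\mathbb E[M_i^K-\pi_i]\ge c$ for both $i$.

**(c) A regime with $M_i^K-m_i^K\ge c$.** Since $G$ is a social dilemma, there are $x,x'\in A_i$, $y,y'\in A_j$ and $c>0$ with

$$u_i(x',y)>u_i(x,y)\ge\max u_i(\cdot,y')+3c .$$

Choose $w_j$ so that, without shocks, $j$ is indifferent between $y$ and $y'$ against $\frac12x+\frac12x'$, and all her other actions are strictly dominated. By (G1), she strictly prefers $y$ against one of $x,x'$, which we call $x^+$, and $y'$ against the other, which we call $x^-$.

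In (8), the index that is $0$ at $x^+$ and $-K_0$ elsewhere gives $M_i^K\ge u_i(x,y)-o(1)$. The index that is $0$ at $x^-$ and $-c$ elsewhere gives $m_i^K\le\max u_i(\cdot,y')+c+o(1)$. So any regime with this $w_j$ and with $w_i=0$ has the required property.

**Combining the regimes.** For $q\in[0,1]^2$ define the lottery $\nu_q$ as follows. With probability $\eta_1$, use the lottery in (b). With probability $\eta_2/2$ each, use the two regimes in (c). Otherwise draw $a$ from $\lambda$ and use (a), making each player $i$ mixed independently with probability $q_i$. Let

$$\Lambda_i^-(q)=\mathbb E_{\nu_q}[\pi_i-m_i^K],\qquad \Lambda_i^+(q)=\mathbb E_{\nu_q}[M_i^K-\pi_i].$$

These functions are continuous in $q$. Since $M_i^K\ge m_i^K$ in every regime, (c) gives $\Lambda_i^-+\Lambda_i^+\ge c\eta_2/2$ for all $q$. Writing $u_i(\lambda)$ for $i$'s payoff under $\lambda$, (9) and (b) give

$$q_i=1\ \Rightarrow\ \Lambda_i^-\ge u_i(\lambda)-\underline v_i-C(\gamma+\eta_1+\eta_2),\qquad q_i=0\ \Rightarrow\ \Lambda_i^+\ge c\eta_1-C(\gamma+\eta_2).$$

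Choose $\eta_1$ small, and then $\eta_2$ and $\gamma$ much smaller. Then both lower bounds are at least $s:=c\eta_2/4$, and the outcome of every $\nu_q$ is within $\eta$ of $\lambda$. None of these choices depends on $F$.

Map $q$ to the projection of $(q_i+s-\Lambda_i^-(q))_{i=1,2}$ onto $[0,1]^2$, and take a fixed point. If $q_i=0$ there, then $\Lambda_i^-\ge s$ by the fixed-point property, and $\Lambda_i^+\ge s$ by the bound above. If $0<q_i<1$, then $\Lambda_i^-=s$. If $q_i=1$, then $\Lambda_i^-\le s$, and the bound above again gives $\Lambda_i^-=s$. In the last two cases $\Lambda_i^+\ge s$, because $\Lambda_i^-+\Lambda_i^+\ge2s$. Thus $\nu_q$ satisfies (4), and it uses at most $N=5|A|+2$ regimes. ∎

Take the larger $K$ and the smaller $s$ from Lemmas 1 and 2, and apply Lemma 2 and Proposition 2 with $\eta/2$. The resulting $\bar k$ and $\bar\delta$ do not depend on $F$ or $\sigma$, as Definition 1 requires. This proves part 1 of Theorem 1. ∎

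### A.7 Proofs of the Corollaries

**Corollary 1.** The Prisoner's Dilemma is a social dilemma with $\underline v_i=0$, and it satisfies (G2). If $D_1D_2>0$, it also satisfies (G1) and is itself a coordination subgame, so Theorem 1 applies.

Now let $D_1D_2\le0$. With two actions, $DP_i=p_i\,(1,-1)(1,-1)^\top$ for some $p_i\ge0$. By (3), $\det D\Psi=1-p_1p_2D_1D_2\ge1$ for every admissible $F$. So Theorem 2 applies, and the static equilibrium converges to mutual defection as $\sigma\to0$. ∎

**Corollary 2.** Let $u_1=u_2=u$. For $I=J=\{x,y\}$ we have $D_1=D_2$. If there is no coordination subgame, these determinants vanish, so $u(x,y)+u(y,x)=u(x,x)+u(y,y)$ for all $x,y$. The sum of payoffs is then additively separable.

Conversely, if the sum is additively separable, then $D_2=(-1)^{n-1}D_1$ in every square subgame, so $(-1)^nD_1D_2\le0$.

Finally, in a generic symmetric game (G1) makes every subgame with $I=J$ and $|I|=2$ a coordination subgame, and $\underline v_i$ is the mixed minmax. Theorem 1 gives the last claim. ∎
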